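\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sym}{\operatorname{Sym}_0}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fW}{\mathcal{W}}

\title{A short proof of the classification of nonnegatively curved\\ 5-manifolds with non-abelian symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Much of what is known about low-dimensional manifolds of positive or nonnegative sectional curvature assumes some symmetry. Hsiang and Kleiner \cite{HK} studied circle actions in dimension four. In dimension five, actions of a 2-torus were treated by Rong \cite{Rong} in positive curvature and by Galaz-Garc\'ia and Searle \cite{GS} in nonnegative curvature. The non-abelian case, which reduces to actions of $\SU(2)$ and $\SO(3)$, was settled by Simas \cite{Simas}. We give a shorter proof of his theorem. Its statement involves the following family, which he introduced.

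\medskip
\noindent{\it Main example.} Take integers $0\le m\le n$ and $l\geq1$ with $\gcd(l,m)=\gcd(l,n)=1$. View $\SU(2)$ as the unit quaternions and $\Sph^3$ as the unit sphere of $\C^2$. The unit complex numbers act freely on $\SU(2)\times\Sph^3$ by
\[
x\cdot(g,(z,w))=(gx^l,(x^mz,x^nw)).
\]
The quotient $\fN^l_{m,n}$ is a simply-connected 5-manifold on which $\SU(2)$ acts from the left.

\medskip
From now on $G=\SU(2)$, and $M$ is a closed simply-connected 5-manifold with a nontrivial smooth $G$-action and principal isotropy group $H$. Actions of $\SO(3)$ are included by composing with $G\to\SO(3)$. \emph{Equivalent} means equivariantly diffeomorphic, and $\fW=\SU(3)/\SO(3)$ is the Wu manifold.

\begin{main}[Simas]\label{A}
If $M$ carries an invariant metric of nonnegative curvature, it is equivalent to one of the following:
\begin{enumerate}[(a)]
\item $\Sph^5$ with a linear action;
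\item $\Sph^3\times\Sph^2$ with $\SO(3)\subset\SO(4)$ acting on the first factor;
\item $\fW$ with the left action of $\SU(2)$ or of $\SO(3)$;
\item $\fN^l_{m,n}$.
\end{enumerate}
\end{main}

Conversely, all these actions preserve nonnegatively curved metrics, by O'Neill's formula. Our argument also gives his restriction in positive curvature.

\begin{main}[Simas]\label{B}
If $M$ carries an invariant metric of positive curvature, it is equivalent to a linear action on $\Sph^5$, to $\fW$ with the action of $\SU(2)$, or to $\fN^l_{m,n}$ with $\gcd(m,n)\in\{1,2\}$.
\end{main}

Both results follow from two statements in which curvature plays no role.

\begin{main}[Simas]\label{C}
If there are no singular orbits, $M$ is equivalent to $\fN^1_{0,0}$ or to some $\fN^l_{m,n}$ with $m,n>0$.
\end{main}

\begin{main}\label{D}
Suppose there are singular orbits. Then either $M$ is equivalent to a linear action on $\Sph^5$, to $\fW$ with the action of $\SU(2)$, or to some $\fN^1_{0,n}$, or else $M^G$ has $k\ge1$ components and one of the following holds.
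\begin{enumerate}[(a)]
\item $M^H$ is a connected 3-manifold whose fundamental group is free of rank $k-1$. If $k\le2$, then $M$ is equivalent to a linear action on $\Sph^5$ ($k=1$) or to the action in Theorem~\ref{A}(b) ($k=2$).
\item $M^H$ is a connected surface of Euler characteristic $6-2k$, and $k\ge2$. If $k\le3$, then $M$ is equivalent to a linear action on $\Sph^5$ ($k=2$) or to $\fW$ with the action of $\SO(3)$ ($k=3$).
\end{enumerate}
\end{main}

In \cite{Simas}, Theorem~\ref{C} is proved by going through the finite subgroups of $G$, bounding the number of exceptional orbits, classifying clutching functions, computing the fundamental groups of the glued manifolds, and matching parameters with those of $\fN^l_{m,n}$. We replace all these steps by one observation: \emph{$M$ maps equivariantly to $\Sph^2$}. The fiber is a 3-manifold with a circle action, from which $l,m,n$ can be read off. For singular orbits, \cite{Simas} relies on the classification theorem for actions with two orbit types \cite{Bredon}, on Hudson's classification of $\SO(3)$-actions \cite{Hudson}, and on a soul argument in the orbit space. We use none of these, and curvature enters only through the totally geodesic submanifold $M^H$. We do not reprove two further results of \cite{Hudson,Simas} that Theorem~\ref{A} does not need: the determination of which $\fN^l_{m,n}$ are equivalent, and the description of the actions with larger $k$ as connected sums.

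Several ingredients have precedents. The isotropy types, the description of the three-dimensional orbit spaces, the count of isolated fixed points by Gauss--Bonnet and the use of Frankel's theorem are in \cite{Hudson,Simas}. Proposition~\ref{central} is a direct treatment of a case of the two-orbit-type theorem. Section~\ref{three} is an elementary instance of the reconstruction of polar actions by Grove and Ziller \cite{GZ}, and Lemma~\ref{extend} belongs with the extension theorems of \cite{Michor,Mendes}. Gozzi \cite{Gozzi} used that reconstruction to classify polar actions in dimension five, including the nonnegatively curved ones. He also noted that a Coxeter polar action is induced from any closed subgroup containing its isotropy data. Actions with finite isotropy groups on simply-connected 5-manifolds are not covered by that approach. Models induced from a circle also occur in dimension six in \cite{GL}.

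Section~\ref{prelim} lists the slice representations, and Section~\ref{example} characterizes the main example. Theorems~\ref{C} and~\ref{D} are proved in Sections~\ref{nonsing} and~\ref{sing}, and Theorems~\ref{A} and~\ref{B} in Section~\ref{curv}.

\section{Preliminaries}\label{prelim}

Let $T=\{e^{i\theta}\}\subset G$. Up to conjugacy, the closed subgroups of positive dimension are $T$, $N(T)=T\cup jT$ and $G$. We identify $G/T$ with the unit sphere $\Sph^2$ of the imaginary quaternions $\R^3$, with base point $i$. The nontrivial irreducible real representations of $G$ of dimension at most five are $\R^3$, $\C^2$ and the space $\Sym$ of traceless symmetric $3\times3$ matrices. Summands written $\R$ or $\R^2$ are trivial. We write $\C_m$ for the plane on which $x\in T$ acts by $x^m$, and $Q=\{\pm1,\pm i,\pm j,\pm ij\}$ for the quaternion group.

We use slices, invariant tubular neighborhoods and invariant collars as in \cite{Bredon}. In particular, equivalences that agree along a common boundary can be glued to a smooth equivalence. We also quote three general facts.
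\begin{enumerate}[(F1)]
\item A closed simply-connected 3-manifold is diffeomorphic to $\Sph^3$ (Perelman, see \cite{MT}). Every smooth circle action on $\Sph^3$ is equivalent to a linear one \cite{Raymond,Orlik}.
\item A smooth function invariant under a finite linear group is a smooth function of generators of the ring of invariant polynomials \cite{Schwarz}.
\item A finite group acting smoothly on a closed surface preserves a metric of constant curvature \cite[Chapter 13]{Thurston}.
\end{enumerate}

\begin{lem}\label{slices}
Let $K$ be an isotropy group, suitably conjugated, and $V$ its slice representation. If $\dim H=1$, then either $K$ has identity component $T$, which acts trivially on $V$, or $K=G$ and $V=\R^3\oplus\R^2$. Otherwise $H$ is finite and one of the following holds.
\begin{enumerate}[(1)]
\item $K$ is finite and acts on the plane $V$ by rotations, with kernel $H$.
\item $K=T$, $V=\C_m\oplus\R$ with $m\ge1$, and $H=\Z_m$.
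\item $K=N(T)$ and $V=\C_m\oplus\R$ with $m\ge1$, where $jT$ acts by reflections on $\C_m$ and trivially on $\R$. The subgroup $H\cap T=\Z_m$ has index two in $H$.
\item $K=G$, $V=\C^2\oplus\R$ and $H=1$.
\item $K=G$, $V=\Sym$ and $H=Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H$ is conjugate to the principal isotropy group of $V$. Since $G$ is connected and $M$ is orientable, $K$ preserves the orientation of $\mathfrak g/\mathfrak k\oplus V$. A finite $K$ acts on $\mathfrak g$ by rotations, which gives (1). If $K$ has identity component $T$ and $T$ acts nontrivially on $V$, then $V=\C_m\oplus\R$ as a $T$-module. An element of $jT$ inverts $T$, so it reverses the orientations of both $\mathfrak g/\mathfrak k$ and $\C_m$, and therefore fixes $\R$. This gives (2) and (3). For $K=G$ we have listed all nontrivial representations of dimension five.
\end{proof}

We call these the \emph{types} (1)--(5) of an orbit.

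\begin{lem}\label{disk}
Suppose $H$ is finite and there are singular orbits. Then $M/G$ is a disk whose boundary consists of the singular orbits, and there are no exceptional orbits. Moreover, either all singular orbits have type (2), or all have type (4), or there are finitely many, and at least one, of type (5) and the others have type (3).
\end{lem}

\begin{proof}
By Lemma~\ref{slices}, $M/G$ is a compact surface with the stated boundary. It is simply-connected because $M$ is and the orbits are connected, so it is a disk.

Suppose there is an exceptional orbit, with $K/H\cong\Z_q$. Take the $q$-fold cover of the disk branched at that orbit and pull it back to the complement of the orbit in $M$. On a punctured tube it is $G\times_H(V\setminus0)\to G\times_K(V\setminus0)$. So it extends to a connected unbranched $q$-fold cover of $M$, which is impossible.

Near an orbit of type (2), (3) or (4) all singular orbits have that same type. Near a point of type (5) the other singular orbits have type (3). The boundary circle is connected, so it only remains to exclude that all of it has type (3). In that case the singular orbits form a connected submanifold $S$ of codimension two, and $M\setminus S$ is the product of $G/H$ and an open disk. Thus $\pi_1(M)$ is the quotient of $\pi_1(G/H)=H$ by the normal closure of a meridian of $S$. A meridian is a circle in $\C_m$, which is a $T$-orbit, so its class lies in $H\cap T$. Hence $\pi_1(M)$ maps onto $H/(H\cap T)=\Z_2$, a contradiction.
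\end{proof}

\section{The main example}\label{example}

Up to conjugacy, the isotropy groups of $\fN^l_{m,n}$ are those of the circle action $(x^mz,x^nw)$ on $\Sph^3$. So there are singular orbits exactly when $m=0<n$. In that case $l=1$ and they have type (2), with slice $\C_n\oplus\R$. The homotopy sequence gives $\pi_2(\fN^l_{m,n})=\Z$.

The map $[g,(z,w)]\mapsto gT$ from $\fN^l_{m,n}$ to $\Sph^2$ is equivariant. The existence of such a map characterizes the family.

\begin{prop}\label{fiber}
If there is a smooth equivariant map $\varphi:M\to\Sph^2$, then $M$ is equivalent to some $\fN^l_{m,n}$.
\end{prop}

\begin{proof}
By equivariance $\varphi$ is a submersion. So $F=\varphi^{-1}(i)$ is a closed 3-manifold with a $T$-action, and $M=G\times_TF$. The homotopy sequence of the bundle $T\to G\times F\to M$ shows that $F$ is connected, and that for any $y\in F$ the loop $t\mapsto e^{2\pi it}y$, $0\le t\le1$, generates $\pi_1(F,y)$.

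Suppose $\pi_1(F)$ has finite order $l$. Lift the flow $y\mapsto e^{2\pi it}y$ to the universal cover $\widetilde F$. Its time-one map generates the deck group, so the lifted flow defines an action of the circle $\R/l\Z\cong\Sph^1$. The $l$-th roots of unity act as the deck group, and $x\in\Sph^1$ covers $x^l\in T$. Therefore
\[
M=(G\times\widetilde F)/\Sph^1,\qquad x\cdot(g,y)=(gx^{-l},xy).
\]
By (F1), $\widetilde F=\Sph^3$ with a linear action. After conjugating or exchanging the coordinates, its weights are $-m$ and $-n$ with $0\le m\le n$. They are prime to $l$ because the deck group acts freely. Replacing $x$ by $x^{-1}$ gives $M=\fN^l_{m,n}$.

Suppose $\pi_1(F)=\Z$. A generator is not a proper power, so no point of $F$ is fixed by a nontrivial element of $T$. Then $M$ is a principal $G$-bundle over a closed simply-connected surface. Since $\pi_1(G)=0$, we get $M=G\times\Sph^2$. The action on $\fN^1_{1,1}$ is also free, so it too is $G\times\Sph^2$.
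\end{proof}

\section{Actions without singular orbits and the proof of Theorem~\ref{C}}\label{nonsing}

When $H$ is not contained in the center $\{\pm1\}$, the isotropy groups themselves provide a map to $\Sph^2$. We state this so that it also applies in Section~\ref{sing}.

\begin{lem}\label{map}
Suppose $H$ is not central. Let $M_0\subset M$ be a simply-connected invariant submanifold of dimension five, possibly with boundary, that contains no fixed points and no orbits of type (3). Then there is a smooth equivariant map $M_0\to\Sph^2$.
\end{lem}

\begin{proof}
For $p\in M_0$, let $L_p$ be the identity component of $G_p$ if $\dim H=1$, and the kernel of the slice representation at $p$ if $H$ is finite. By Lemma~\ref{slices}, on a tube $G\times_KV$ around $p$ we have $L_{[g,v]}=gL_pg^{-1}$. So all $L_p$ are conjugate to one group $L$, namely $T$ or $H$, and $p\mapsto L_p$ is a smooth equivariant map to the space $G/N(L)$ of conjugates of $L$.

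Let $N_0$ be the identity component of $N(L)$. As $M_0$ is simply-connected, our map lifts to a map $\psi$ into the covering space $G/N_0$. The lift is equivariant, because $g\mapsto\psi(gp)$ and $g\mapsto g\psi(p)$ lift the same map on the connected group $G$ and agree at $g=1$. Proper closed normal subgroups of $G$ are central, so $N(L)\neq G$. Hence $N_0$ lies in a circle, and $G/N_0$ maps equivariantly to $\Sph^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{fiber} it suffices to find an equivariant map $M\to\Sph^2$. If $H$ is not central, apply Lemma~\ref{map} to $M_0=M$.

Suppose $H$ is central. All orbits have type (1), so there are only finitely many exceptional ones. If $K$ is the isotropy group of one of them, then $K/H$ is cyclic. Thus $K$ is abelian, lies in a circle, and fixes a point of $\Sph^2$. This gives equivariant maps
\[
G\times_KV\longrightarrow G/K\longrightarrow\Sph^2
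\]
on disjoint tubes around the exceptional orbits. The complement of smaller open tubes is a principal $G/H$-bundle over a compact surface. Equivariant maps from it to $\Sph^2$ are sections of the associated $\Sph^2$-bundle. The base has dimension two and the fiber is simply-connected, so the section already given near the boundary extends smoothly over the whole surface.
\end{proof}

\section{Actions with singular orbits and the proof of Theorem~\ref{D}}\label{sing}

By Lemmas~\ref{slices} and~\ref{disk} there are three cases:
\begin{itemize}
\item $H$ is finite and the singular orbits all have type (2) or all have type (4);
\item $\dim H=1$ and there are fixed points;
\item there are fixed points of type (5).
\end{itemize}
They are settled by Propositions~\ref{central}, \ref{surfaces} and~\ref{points} respectively, which together prove Theorem~\ref{D}.

\subsection{Two orbit types}

In this subsection $S$ is the union of the singular orbits. It is a closed submanifold. We write $\nu$ for its normal bundle with respect to an invariant metric, and identify the unit disk bundle of $\nu$ with an invariant tubular neighborhood $U$.

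\begin{prop}\label{central}
If the singular orbits have type (2) or (4), then $M$ is equivalent to some $\fN^1_{0,m}$, to a linear action on $\Sph^5$, or to $\fW$ with the action of $\SU(2)$.
\end{prop}

\begin{proof}
For type (2) with $m\ge3$, apply Lemma~\ref{map} and Proposition~\ref{fiber}. In the remaining cases $H$ is central. Put $\bar G=G/H$.

\emph{The bundle $\nu$ determines $M$.} By Lemma~\ref{disk}, $M\setminus\operatorname{int}U$ is a principal $\bar G$-bundle over a disk, so it is $\bar G\times D^2$. Let $M'$ be a second such manifold, and let $\nu\to\nu'$ be an isometric isomorphism of $G$-vector bundles covering an equivalence $S\to S'$. It gives an equivalence $U\to U'$, which on the boundary $\bar G\times\Sph^1$ has the form
\[
(g,t)\longmapsto(g\gamma(t),h(t)).
\]
The diffeomorphism $h$ extends over $D^2$. So the equivalence extends over $M$ if the loop $\gamma$ in $\bar G$ is null-homotopic. This is automatic when $H=1$.

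If $H=\Z_2$, then $\bar G=\SO(3)$, and over an arc $I$ of the circle $S/G$ we have $\nu=(G\times_T\C_2)\times I$. Consider the automorphism of $\nu$ that rotates the fibers through an angle increasing from $0$ to $2\pi$ along $I$, and is the identity elsewhere. On $\partial U$ it is right multiplication by a loop homotopic to $T/H$, which generates $\pi_1(\SO(3))=\Z_2$. Composing with it if necessary makes $\gamma$ null-homotopic.

\emph{There are at most two bundles.} As $S/G$ is a circle, $\nu$ is the mapping torus of an equivariant isometric automorphism of its restriction $E$ to one orbit. Only the component of this automorphism in the automorphism group of $E$ matters. For type (4), $E=\C^2$ and the group consists of the right multiplications by unit quaternions, so it is connected. For type (2), $E=G\times_T\C_m$. An automorphism covers $\pm\mathrm{id}$ on $\Sph^2$, and those covering $\mathrm{id}$ form the circle of fiber rotations. So there are at most two components.

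Thus there is at most one manifold of type (4), and at most two of type (2) for each $m\in\{1,2\}$. The following examples exhaust these possibilities.
\begin{itemize}
\item Type (4): $\Sph^5\subset\C^2\oplus\R^2$.
\item $m=2$: $\fN^1_{0,2}$ and $\Sph^5\subset\R^3\oplus\R^3$. In the latter, $(i,0)$ has isotropy group $T$ and slice $\C_2\oplus\R$.
\item $m=1$: $\fN^1_{0,1}$ and $\fW$. The base point of $\fW$ has isotropy group $\SU(2)\cap\SO(3)=\SO(2)$ and tangent space $\C_2\oplus\C_1\oplus\R$, in which $\C_2$ is tangent to the orbit.
\end{itemize}
In each pair the two manifolds are distinct, since $\pi_2(\Sph^5)=0$, $\pi_2(\fW)=\Z_2$ and $\pi_2(\fN^1_{0,m})=\Z$.
\end{proof}

\begin{prop}\label{surfaces}
If $\dim H=1$ and there are fixed points, then Theorem~\ref{D}(a) holds.
\end{prop}

\begin{proof}
Here $S=M^G$ is a surface of codimension three, so $M_0=M\setminus\operatorname{int}U$ is simply-connected. Lemma~\ref{map} gives $M_0=G\times_TX$ for a compact 3-manifold $X$. All isotropy groups have positive dimension, so $T$ acts trivially on $X$. Hence $H=T$, $M_0=\Sph^2\times X$, and $X$ is simply-connected.

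The boundary $\partial X$ consists of one $T$-fixed unit vector in each fiber of $\nu$. It therefore trivializes $\nu$ equivariantly, and
\[
M=(\Sph^2\times X)\cup_{\mathrm{id}}(D^3\times\partial X).
\]
By duality $H_2(X,\partial X)\cong H^1(X)=0$, so $H_1(\partial X)=0$ and $\partial X\cong S$ is a union of $k$ spheres. Capping them off and using (F1) shows that $X$ is $\Sph^3$ with $k$ open balls removed. Thus $k$ determines $M$. The actions of $\SO(3)\subset\SO(6)$ on $\Sph^5$ and of $\SO(3)\subset\SO(4)$ on $\Sph^3\times\Sph^2$ have $k=1$ and $k=2$.

Finally, $M^T=(\{\pm i\}\times X)\cup([-i,i]\times\partial X)$ is the double of $X$. Its fundamental group is free of rank $k-1$.
\end{proof}

\subsection{Three orbit types}\label{three}

Suppose there are $k\ge1$ fixed points of type (5). Then $H=Q$, whose image in $\SO(3)$ is the group of diagonal matrices. The group $\Gamma=N(H)/H$ is the permutation group of the three coordinate axes, and it acts on $\Sigma=M^H$. By Lemma~\ref{disk} the orbits are $G/H$, $\R P^2$ and points. They meet $\Sigma$ in $N(H)/H$, in the three coordinate axes, and in one point, respectively. So each $G$-orbit meets $\Sigma$ in a single $\Gamma$-orbit.

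Since $\mathfrak g^H=0$, we have $T_p\Sigma=V^H$ for $p\in\Sigma$, where $V$ is the slice at $p$. There are three local models.
\begin{itemize}
\item If $G_p=H$, then $\Gamma_p=1$ and $V^H=V$ is a plane.
\item If $G_p$ is the stabilizer of a coordinate axis, then $\Gamma_p$ is generated by the transposition fixing that axis. Here $V=\C_4\oplus\R$, $V^H=\R\oplus\R$, and the transposition acts by $(x,y)\mapsto(-x,y)$.
\item If $G_p=G$, then $\Gamma_p=\Gamma$, and $V^H$ is the plane of diagonal matrices in $\Sym$, with $\Gamma$ permuting the entries.
\end{itemize}
In particular, $\Sigma$ is a closed surface and $\Gamma_p$ determines $G_p$.

\begin{lem}\label{extend}
Let $M'$ be another such manifold. Every $\Gamma$-equivariant diffeomorphism $f:\Sigma\to\Sigma'$ extends to an equivalence $M\to M'$.
\end{lem}

\begin{proof}
We have $G_{f(p)}=G_p$, and orbits meet $\Sigma$ and $\Sigma'$ in single $\Gamma$-orbits. So $\Phi(gp)=gf(p)$ defines an equivariant bijection, whose inverse arises from $f^{-1}$ in the same way. It suffices to show that $\Phi$ is smooth on a slice at each $p\in\Sigma$. In exponential coordinates at $p$ and $f(p)$, the map $f$ is a smooth $\Gamma_p$-equivariant germ $V^H\to V^H$, and $\Phi$ is its unique $G_p$-equivariant extension to $V=G_p\cdot V^H$. In the first model there is nothing to prove.

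In the second model the first component of $f$ is odd in $x$ and the second is even. By (F2), $f(x,y)=(x\,a(x^2,y),\,b(x^2,y))$ with $a,b$ smooth. Hence $\Phi(v,y)=(v\,a(|v|^2,y),\,b(|v|^2,y))$ is smooth.

In the third model, identify $\C$ with $V^H$ by
\[
z\mapsto A_z=\operatorname{diag}(\re z,\re\omega z,\re\omega^2z),\qquad\omega=e^{2\pi i/3}.
\]
Then $\Gamma$ is generated by $z\mapsto\omega z$ and $z\mapsto\bar z$, and its mirrors are the three lines $\im z^3=0$. Off the mirrors, $f(z)=az+b\bar z^2$ with the real coefficients
\[
a=\frac{\im(f(z)z^2)}{\im z^3},\qquad b=-\frac{\im(f(z)\bar z)}{\im z^3}.
\]
The equivariant maps $f(z)$, $z$ and $\bar z^2$ send each mirror into itself, so both numerators vanish on the mirrors. Dividing successively by the three linear factors of $\im z^3$ shows that $a$ and $b$ are smooth. They are invariant, so by (F2) they are smooth functions of $\tr A_z^2=\frac32|z|^2$ and $\tr A_z^3=\frac34\re z^3$. The traceless part of $A_z^2$ is $\frac12A_{\bar z^2}$. Therefore
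\[
\Phi(A)=aA+2b\bigl(A^2-\tfrac13(\tr A^2)\,\mathrm{Id}\bigr),
\]
with $a$ and $b$ evaluated at $(\tr A^2,\tr A^3)$. This is smooth.
\end{proof}

\begin{prop}\label{points}
If there are fixed points of type (5), then Theorem~\ref{D}(b) holds.
\end{prop}

\begin{proof}
Over the interior of the disk $M/G=\Sigma/\Gamma$, the projection from $\Sigma$ is a six-fold covering, hence trivial. Let $C$ be the closure of one sheet. By the local models, $C$ projects homeomorphically onto $M/G$. It is a polygon whose $k$ vertices are the fixed points, with angles $\pi/3$. Label each side by the transposition that fixes it. The two sides at a vertex have different labels, so $k\geq2$. The six translates of $C$ tile $\Sigma$ and share their vertices. Thus $\Sigma$ is connected and
\[
\chi(\Sigma)=k-3k+6=6-2k.
\]

Let $k\le3$, and give $\Sigma$ a $\Gamma$-invariant metric of constant curvature by (F3). The sides of $C$ are geodesics. If $k=2$, then after scaling $\Sigma$ is the unit sphere and $C$ is a lune of angle $\pi/3$, labeled by two different transpositions. Replacing $C$ by a translate, we can prescribe which two. If $k=3$, then $\Sigma$ is flat and $C$ is an equilateral triangle, labeled by all three transpositions. We scale its sides to length one.

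So for two manifolds with the same $k\le3$ there is a label-preserving isometry $C\to C'$. It extends by reflections to a $\Gamma$-equivariant isometry $\Sigma\to\Sigma'$, and by Lemma~\ref{extend} to an equivalence $M\to M'$.

The value $k=2$ is attained by $\Sph^5\subset\Sym\oplus\R$. The value $k=3$ is attained by $\fW$. Indeed, $[B]\mapsto BB^{t}$ identifies $\fW$ with the symmetric matrices in $\SU(3)$, on which $\SO(3)$ acts by conjugation. The fixed points are the three scalar matrices, and the isotropy representation is $\Sym$.
\end{proof}

\section{Curvature and the proofs of Theorems~\ref{A} and~\ref{B}}\label{curv}

For any invariant metric the components of $M^H$ are closed and totally geodesic, so they inherit nonnegative or positive curvature from $M$.

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorems~\ref{C} and~\ref{D}, we only need to bound $k$ in the two cases of Theorem~\ref{D}. The fundamental group of a closed nonnegatively curved manifold has an abelian subgroup of finite index \cite{CG}. So in case (a) the free group $\pi_1(M^H)$ has rank at most one, and $k\le2$. In case (b), the Gauss--Bonnet theorem gives $6-2k\ge0$, so $k\le3$.
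\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
In case (a) of Theorem~\ref{D}, the Bonnet--Myers theorem forces $k=1$. In case (b), Gauss--Bonnet forces $k=2$. Both give linear actions on $\Sph^5$.

It remains to consider $\fN^l_{m,n}$ with $\gcd(m,n)\notin\{1,2\}$, where $\gcd(0,0)=0$. Then $H\subset T$ is not central, and $M^H$ is the union of the fibers of $\fN^l_{m,n}\to\Sph^2$ over $i$ and $-i$. These are disjoint totally geodesic 3-manifolds. By Frankel's theorem \cite{Frankel}, two closed totally geodesic submanifolds of a closed positively curved manifold meet if their dimensions add up to at least the ambient dimension. Since $3+3\ge5$, this is a contradiction.
\end{proof}

\end{document}
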